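\documentclass[oneside]{amsart}
\usepackage[a4paper,total={135mm,225mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Polynomials and Poincar\'e series on Teichm\"uller space]{On polynomial approximation and Poincar\'e series on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Polynomial approximation \; Bergman space \; Bers embedding \; Poincar\'e series \; Weighted estimates}
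\subjclass[2020]{Primary 32A36; Secondary 30F60, 32N10.}

\begin{abstract}
We prove that polynomials are dense in the Bergman space of the Bers embedding of a finite dimensional Teichm\"uller space, and also in the Bergman spaces weighted by negative powers of the Bergman kernel. This extends the Farrell--Markushevich theorem to these domains in every dimension, and it shows that their Bergman kernels are stable under approximation from outside. As an application, we prove that every square integrable automorphic form of weight $m\geq2$, for a finite index subgroup of the Teichm\"uller modular group, is the Poincar\'e series of a polynomial. The proofs rest on the Grunsky inequalities and on a twisted $L^{2}$ estimate for the $\db$-equation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open set in $\C^{n}$ and let $\omega\geq0$ be a measurable function on $\Omega$. We write $A^{2}(\Omega,\omega)$ for the space of holomorphic functions $f$ on $\Omega$ with
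\[
\int_{\Omega}|f|^{2}\omega\,dV<\infty,
\]
where $dV$ is the Lebesgue measure. The Bergman space is $A^{2}(\Omega)=A^{2}(\Omega,1)$, and $K_{\Omega}(z,w)$ is its reproducing kernel. The symbols $\D$ and $\B$ stand for the unit disc and the unit ball of $\C^{n}$, and $J_{\tau}$ for the Jacobian determinant of a holomorphic map $\tau$.

It is a classical problem to decide when polynomials are dense in $A^{2}(\Omega)$. In the plane, Farrell and Markushevich proved that they are dense for every Carath\'eodory domain, and in particular for every Jordan domain, however rough its boundary may be; see \cite[Chapter I]{Gai87}. Their argument transplants functions by Riemann maps of slightly larger domains, and this device is not available in several variables. There, approximation theorems in Bergman spaces usually assume some regularity of the boundary, or some control of plurisubharmonic functions on nearby domains; see for instance \cite{Cat80,ChZh00,Che14}.

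Teichm\"uller spaces form a natural family of contractible domains for which no such boundary regularity is at hand. Let $G$ be a torsion free Fuchsian group of finite coarea acting on $\Delta=\{|z|>1\}\cup\{\infty\}$. Let $B(G)$ be the space of holomorphic quadratic differentials $q$ for $G$ on $\Delta$ with
\[
\|q\|=\sup_{\Delta}\,(|z|^{2}-1)^{2}|q(z)|<\infty.
\]
We assume that $n=\dim B(G)\geq1$ and identify $B(G)$ linearly with $\C^{n}$. The \emph{Bers embedding} of the Teichm\"uller space of $G$ is the set $\T\subset B(G)$ of Schwarzian derivatives of the univalent functions on $\Delta$ that have a $G$-compatible quasiconformal extension to the sphere; see \cite{Nag88}. It is a bounded contractible domain. From now on $K=K_{\T}$ and $K(z)=K(z,z)$.

Bers and Ehrenpreis \cite{BeEh64} proved that $\T$ is a domain of holomorphy, and Krushkal \cite{Kru91} proved that it is hyperconvex. Using the Grunsky inequalities, Shiga \cite{Shi84} showed that $\T$ is polynomially convex; see also \cite{DeDu17}. Thus holomorphic functions on $\T$ are locally uniform limits of polynomials, but this gives no control of integrals up to the boundary. For the once punctured torus, $\T$ is a Jordan domain by a theorem of Minsky \cite{Min99}, and the planar theorem applies. For $n\geq2$ it has not been known, as far as we are aware, whether polynomials, or even bounded holomorphic functions, are dense in $A^{2}(\T)$. Our main result settles this question.

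\begin{theorem}\label{thm:dense}
For every $\alpha\geq0$, polynomials are dense in $A^{2}(\T,K^{-\alpha})$. In particular, polynomials are dense in $A^{2}(\T)$.
\end{theorem}

Hence $K(z,w)=\sum_{j}P_{j}(z)\overline{P_{j}(w)}$, where the $P_{j}$ are obtained by orthonormalizing the monomials. The proof also gives the following stability property, with no assumption on the Lebesgue measure of $\partial\T$.

\begin{corollary}\label{cor:stab}
Let $D_{1}\supset D_{2}\supset\cdots$ be bounded open sets with $\T\subset\bigcap_{j}D_{j}\subset\overline{\T}$. Then $K_{D_{j}}\to K$ locally uniformly on $\T\times\T$.
\end{corollary}

\begin{remark}
Theorem \ref{thm:dense} is a property of the Bers embedding, and density cannot be deduced from biholomorphic invariants together with the Runge property. Indeed, let $S(z)=\exp\frac{z+1}{z-1}$ and $\Omega_{0}=\{|z|<1,\ |w|<|S(z)|\}$. This is a Runge domain, and $(z,w)\mapsto(z,S(z)w)$ maps $\D^{2}$ biholomorphically onto it. The induced isometry $A^{2}(\Omega_{0})\to A^{2}(\D^{2})$ carries the bounded functions to $S\cdot H^{\infty}(\D^{2})$. This space is not dense, because $S$ is not cyclic in $A^{2}(\D)$; see \cite{HKZ00}.

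Our method is restricted to $L^{2}$ norms. We do not know whether polynomials are dense in $A^{p}(\T)$ for $p>2$.
\end{remark}

Mean approximation is closely tied to the completeness problem for Poincar\'e series. Let $\Mod$ be the Teichm\"uller modular group, viewed as a properly discontinuous group of automorphisms of $\T$, and let $\Gamma\subset\Mod$ be a subgroup. An \emph{automorphic form of weight $m$} for $\Gamma$ is a holomorphic function $F$ on $\T$ such that $(F\circ\gamma)J_{\gamma}^{m}=F$ for all $\gamma\in\Gamma$. The measure $|F|^{2}K^{1-m}dV$ is then invariant, and $F$ is called \emph{square integrable} if
\[
\|F\|^{2}:=\int_{\T/\Gamma}|F|^{2}K^{1-m}\,dV<\infty.
\]
For $m\geq2$, every polynomial $P$ produces an automorphic form, its \emph{Poincar\'e series}
\[
\Theta_{\Gamma}P=\sum_{\gamma\in\Gamma}(P\circ\gamma)\,J_{\gamma}^{m}.
\]
For Fuchsian groups, the completeness of these series goes back to Poincar\'e and was proved in general by Bers \cite{Ber65}. Earle \cite{Ear69} studied the question on bounded homogeneous domains; see also \cite[Chapter 7]{Kol95}. For coverings of compact manifolds and large weights, surjectivity of the Poincar\'e series operator was proved by Lu and Zelditch \cite{LuZe16}. These approaches depend on $L^{1}$ estimates for weighted Bergman kernels. The next theorem needs no such estimate, and it covers the whole range $m\geq2$.

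\begin{theorem}\label{thm:poincare}
Let $\Gamma$ be a subgroup of finite index in $\Mod$, and let $m\geq2$ be an integer. Then every square integrable automorphic form of weight $m$ for $\Gamma$ is equal to $\Theta_{\Gamma}P$ for some polynomial $P$.
\end{theorem}

\begin{remark}
For closed surfaces, the invariant volume form $K\,dV$ has Poincar\'e growth along the Deligne--Mumford boundary; see \cite{LSY04,Yeu05}. So in this case the square integrable forms are the $m$-canonical forms with poles of order at most $m-1$ along that boundary, in local uniformizing coordinates. This description is not used below.
\end{remark}

Theorem \ref{thm:dense} is deduced from the following criterion, in which nothing is required of $\partial\Omega$ as a set.

\begin{theorem}\label{thm:crit}
Let $\Omega\subset\C^{n}$ be a bounded domain. Let $\{u_{j}\}$ and $\{\varphi_{j}\}$ be increasing sequences of real valued continuous plurisubharmonic functions on $\C^{n}$, with limits $u,\varphi:\C^{n}\to(-\infty,+\infty]$. Assume that
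\begin{equation}\label{eq:barrier}
u<1\ \text{ on }\Omega,\qquad u\geq1\ \text{ on }\partial\Omega.
\end{equation}
Then for every $f\in A^{2}(\Omega,e^{-\varphi})$ there are polynomials $P_{k}$ such that
\[
\int_{\Omega}|P_{k}-f|^{2}e^{-\varphi}\,dV+\int_{\partial\Omega}|P_{k}|^{2}e^{-\varphi}\,dV\longrightarrow0.
\]
\end{theorem}

\begin{remark}
Cutting off near the boundary and correcting by a $\db$-equation is a standard technique; compare \cite{ChZh00,Che14}. What matters here is that $u$ may be discontinuous, or infinite, outside $\Omega$. This allows us to take for $u$ the norm of the Grunsky matrix. The use of that matrix in the study of $\T$ is due to Zhuravlev \cite{Zhu80} and Shiga \cite{Shi84}.
\end{remark}

The second ingredient of Theorem \ref{thm:poincare} is an invariant extension from the diagonal of $\T\times\T$. It is a theorem of Ohsawa--Takegoshi type \cite{OhTa87}, and it plays the role that extension from the diagonal plays in proofs of projective normality.

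\begin{theorem}\label{thm:ext}
Suppose that $\Gamma\subset\Mod$ acts freely and that $\T/\Gamma$ is quasi-projective. Let $F$ be a square integrable automorphic form of weight $m\geq2$ for $\Gamma$. Then there is a holomorphic function $\Phi$ on $\T\times\T$ such that $\Phi(x,x)=F(x)$,
\begin{equation}\label{eq:auto}
\Phi(\gamma x,\gamma y)\,J_{\gamma}(x)^{m-1}J_{\gamma}(y)=\Phi(x,y)\quad\text{for all }\gamma\in\Gamma,
\end{equation}
and
\begin{equation}\label{eq:extnorm}
\int_{(\T\times\T)/\Gamma}|\Phi(x,y)|^{2}K(x)^{2-m}\,dV(x)\,dV(y)\leq C_{n}\|F\|^{2}.
\end{equation}
Here $\Gamma$ acts diagonally on $\T\times\T$, and $C_{n}$ depends only on $n$.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:crit} contains the $\db$-estimate that is used throughout, and the proof of Theorem \ref{thm:crit}. Theorem \ref{thm:ext} is proved in Section \ref{sec:ext}. Theorem \ref{thm:dense} and Corollary \ref{cor:stab} are obtained in Section \ref{sec:dense}, and Theorem \ref{thm:poincare} in Section \ref{sec:poincare}.

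\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

On a complex manifold of dimension $d$, we call a $(d,0)$-form $f$ a top form. We write $|f|^{2}$ for the associated measure, normalized so that $|dz_{1}\wedge\cdots\wedge dz_{d}|^{2}=dV$. We use the H\"ormander--Demailly estimate \cite[Chapter VIII, Section 6]{Dem12} in the following form. Let $\phi$ be a smooth strictly plurisubharmonic function on a Stein manifold. Let $v$ be a smooth real function with $\lambda\,i\partial v\wedge\db v\leq i\partial\db\phi$, where $\lambda>0$ is continuous, and let $g$ be a top form such that $\db v\wedge g$ is $\db$-closed. Then the solution $w$ of $\db w=\db v\wedge g$ with minimal $L^{2}(e^{-\phi})$ norm satisfies
\begin{equation}\label{eq:hor}
\int|w|^{2}e^{-\phi}\leq\int\lambda^{-1}|g|^{2}e^{-\phi},
\end{equation}
provided that the right hand side is finite.

The next lemma is a version of the twisted estimate of Ohsawa and Takegoshi \cite{OhTa87}, and we claim no novelty for it. We derive it from \eqref{eq:hor} by twisting the minimal solution, following Berndtsson and Charpentier \cite{BeCh00}. The form of their argument in which the absorbed term carries a variable coefficient appears in \cite{Che11,Blo13} and, for Bergman projections, in \cite[Theorem 1.4]{Thu19}.

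\begin{lemma}\label{lem:twist}
Let $Y$ be a Stein manifold, not necessarily connected, and let $v<0$ and $\varphi$ be real valued continuous plurisubharmonic functions on $Y$. Let $0<a<b$. Let $\eta,\chi$ be smooth real functions on $(0,\infty)$ such that $\eta>0$, $\eta'>0$, $\eta''<0$, and $\chi=0$ on $(0,b]$. Put
\[
W=\eta+2\eta'^{2}/|\eta''|.
\]
Then for every holomorphic top form $f$ on $\{v<-a\}$ there is a holomorphic top form $\Phi$ on $Y$ such that
\begin{equation}\label{eq:twist}
\int_{Y}\frac{|\Phi-\chi f|^{2}}{W}\,e^{-\varphi}\leq2\int_{Y}\frac{\chi'^{2}}{|\eta''|}\,|f|^{2}e^{-\varphi}.
\end{equation}
Here $\eta$, $\chi$, their derivatives and $W$ are evaluated at $s=-v$, and $\chi f$, $\chi'f$ are extended by zero.
\end{lemma}

\begin{proof}
We may assume that the right hand side is finite. Let $Y'\Subset Y$ be a Stein open set, and suppose first that $v$ and $\varphi$ are smooth and strictly plurisubharmonic near $\overline{Y'}$. Let $\Phi$ be the orthogonal projection of $\chi f$ onto the holomorphic top forms in $L^{2}(Y',e^{-\varphi})$. Set
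\[
w=\chi f-\Phi,\qquad\psi=-\log\eta(-v).
\]
Since $\psi$ is bounded on $Y'$, the form $e^{\psi}w$ is orthogonal to the holomorphic top forms in $L^{2}(Y',e^{-\varphi-\psi})$. It is therefore the minimal solution, in that space, of
\[
\db(e^{\psi}w)=\db v\wedge e^{\psi}\Big(\frac{\eta'}{\eta}\,w-\chi'f\Big).
\]
Moreover,
\[
i\partial\db\psi=\frac{\eta'}{\eta}\,i\partial\db v+\lambda\,i\partial v\wedge\db v,\qquad\lambda=\frac{\eta'^{2}}{\eta^{2}}+\frac{|\eta''|}{\eta}.
\]
So \eqref{eq:hor}, with $\phi=\varphi+\psi$, gives
\begin{equation}\label{eq:tw1}
\int_{Y'}|w|^{2}\,\frac{e^{-\varphi}}{\eta}\leq\int_{Y'}\frac{1}{\lambda}\Big|\frac{\eta'}{\eta}\,w-\chi'f\Big|^{2}\,\frac{e^{-\varphi}}{\eta}.
\end{equation}
Write $\lambda=\lambda_{1}+\lambda_{2}$ with $\lambda_{2}=|\eta''|/(2\eta)$. By the Cauchy--Schwarz inequality,
\[
\frac{1}{\lambda}\Big|\frac{\eta'}{\eta}\,w-\chi'f\Big|^{2}\leq\frac{\eta'^{2}}{\eta^{2}\lambda_{1}}|w|^{2}+\frac{\chi'^{2}}{\lambda_{2}}|f|^{2}=\Big(1-\frac{\eta}{W}\Big)|w|^{2}+\frac{2\eta\chi'^{2}}{|\eta''|}|f|^{2}.
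\]
All the integrals are finite, so the first term can be moved to the left hand side of \eqref{eq:tw1}. This proves \eqref{eq:twist} on $Y'$.

In general, add small multiples of a strictly plurisubharmonic function to $v$ and $\varphi$, and apply Richberg's theorem \cite[Chapter I, Section 5]{Dem12}. This gives smooth strictly plurisubharmonic functions $v_{k}\to v$ and $\varphi_{k}\to\varphi$, uniformly near $\overline{Y'}$. For large $k$ we have $v_{k}<0$ there, and $\chi(-v_{k})=0$ wherever $v\geq-(a+b)/2$. So the first part applies to $v_{k}$ and $\varphi_{k}$, and all the data in \eqref{eq:twist} converge uniformly on $\overline{Y'}$. Montel's theorem and Fatou's lemma yield \eqref{eq:twist} on $Y'$ for $v$ and $\varphi$. Finally, let $Y'$ exhaust $Y$. Since $e^{-\varphi}/W$ is continuous and positive, the same two theorems give the required form on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
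Fix $f\in A^{2}(\Omega,e^{-\varphi})$ and $\varepsilon>0$, and put
\[
E_{\varepsilon}=\{z\in\Omega:u(z)\geq1-3\varepsilon\},\qquad\mu(\varepsilon)=\int_{E_{\varepsilon}}|f|^{2}e^{-\varphi}\,dV.
\]
Since $u<1$ on $\Omega$, the sets $E_{\varepsilon}$ decrease to the empty set as $\varepsilon\downarrow0$. Hence $\mu(\varepsilon)\to0$.

By \eqref{eq:barrier}, the increasing open sets $\{u_{j}>1-\varepsilon\}$ cover the compact set $\partial\Omega$. We fix $j$ with $u_{j}>1-\varepsilon$ on $\partial\Omega$, and define
\[
D=\{z\in\C^{n}:u_{j}(z)<1+\varepsilon\},\qquad v=u_{j}-1-\varepsilon.
\]
The open set $D$ is pseudoconvex, and $v<0$ on $D$. By continuity $u_{j}\leq1$ on $\overline{\Omega}$, so $\overline{\Omega}\subset D$. The open set $U=\{v<-2\varepsilon\}$ does not meet $\partial\Omega$. Therefore the function $\widetilde{f}$, equal to $f$ on $U\cap\Omega$ and to $0$ on $U\setminus\Omega$, is holomorphic on $U$.

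Choose a smooth function $\chi$ with $\chi=0$ on $(0,3\varepsilon]$, $\chi=1$ on $[4\varepsilon,\infty)$ and $0\leq\chi'\leq2/\varepsilon$. Let $\eta(s)=1-e^{-s/\varepsilon}$. Then
\[
W=1+e^{-s/\varepsilon}\leq2,\qquad\chi'^{2}/|\eta''|\leq4e^{4}.
\]
The set $\Sigma=\Omega\cap\{-4\varepsilon\leq v\leq-3\varepsilon\}$ is compact, and it lies in $E_{\varepsilon}$ because $u\geq u_{j}$. By dominated convergence there is $l$ such that
\[
\int_{\Sigma}|f|^{2}e^{-\varphi_{l}}\,dV\leq\mu(\varepsilon)+\varepsilon.
\]
We apply Lemma \ref{lem:twist} on $D$ with the weight $\varphi_{l}$, identifying functions with top forms. Since $\varphi_{l}\leq\varphi$, we obtain a holomorphic function $\Phi$ on $D$ with
\[
\int_{\overline{\Omega}}|\Phi-\chi\widetilde{f}|^{2}e^{-\varphi}\,dV\leq16e^{4}\big(\mu(\varepsilon)+\varepsilon\big).
\]
The function $\chi\widetilde{f}$ vanishes on $\partial\Omega$, equals $\chi f$ on $\Omega$, and equals $f$ on $\Omega\setminus E_{\varepsilon}$. Consequently
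\begin{equation}\label{eq:approx}
\int_{\Omega}|\Phi-f|^{2}e^{-\varphi}\,dV+\int_{\partial\Omega}|\Phi|^{2}e^{-\varphi}\,dV\leq32e^{4}\big(\mu(\varepsilon)+\varepsilon\big)+2\mu(\varepsilon).
\end{equation}

The polynomial hull of $\overline{\Omega}$ coincides with its hull with respect to plurisubharmonic functions on $\C^{n}$ \cite[Theorem 4.3.4]{Hor90}. So it lies in $\{u_{j}\leq1\}\subset D$. By the Oka--Weil theorem, $\Phi$ is a uniform limit of polynomials on $\overline{\Omega}$. Since $e^{-\varphi}\leq e^{-\varphi_{1}}$ is bounded on $\overline{\Omega}$, and the right hand side of \eqref{eq:approx} tends to $0$ with $\varepsilon$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

We first recall the uniform squeezing property of $\T$; compare \cite{LSY04,Yeu09}. By the Ahlfors--Weill and Kraus--Nehari theorems,
\[
\{\|q\|<2\}\subset\T\subset\{\|q\|\leq6\}.
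\]
A change of base point maps $\T$ biholomorphically onto the Bers embedding of another Fuchsian group, and sends any prescribed point to $0$; see \cite{Nag88}. By John's theorem, every norm on $\C^{n}$ is within a factor $\sqrt{n}$ of a Hermitian norm. Hence there is $r=r(n)>0$ such that each $x\in\T$ admits an injective holomorphic map
\begin{equation}\label{eq:squeeze}
\tau_{x}:\T\to\B,\qquad\tau_{x}(x)=0,\qquad r\B\subset\tau_{x}(\T).
\end{equation}
The transformation rule and the monotonicity of the Bergman kernel give
\begin{equation}\label{eq:Kupper}
K(x)\leq\frac{|J_{\tau_{x}}(x)|^{2}}{r^{2n}\,V(\B)}.
\end{equation}

Our weight will be the logarithm of the Gleason distance
\[
\varrho(x,y)=\tfrac12\sup\{|h(x)-h(y)|:\ h:\T\to\D\text{ holomorphic}\}.
\]

\begin{lemma}\label{lem:rho}
The function $\ell=2n\log\varrho$ is negative and plurisubharmonic on $\T\times\T$, and it is invariant under the diagonal action of $\Mod$. The function $\varrho$ is continuous, $\varrho(x,y)\geq c|x-y|$ for a constant $c>0$, and $\varrho(x,y)\leq C|x-y|$ locally near the diagonal. Moreover, the sets $B_{t}(x)=\{y\in\T:\ell(x,y)<-t\}$ satisfy
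\begin{equation}\label{eq:vol}
\limsup_{t\to\infty}e^{t}\,V(B_{t}(x))\leq\frac{(2/r)^{2n}}{K(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Invariance is clear. The lower bound follows by taking $h$ linear, and the upper bound follows from the Cauchy estimates. Since $\varrho$ satisfies the triangle inequality, it is continuous. Thus $\ell$ is an upper semicontinuous supremum of plurisubharmonic functions, and so it is plurisubharmonic. If $\varrho(x,y)=1$, then Montel's theorem gives a holomorphic function $h$ with $|h|\leq1$ and $|h(x)-h(y)|=2$. This contradicts the maximum principle. Hence $\ell<0$.

Composing $\tau_{x}$ with linear functionals of norm one, we get $\varrho(x,y)\geq|\tau_{x}(y)|/2$. Therefore $B_{t}(x)\subset\tau_{x}^{-1}(2e^{-t/2n}\B)$, and
\[
\limsup_{t\to\infty}e^{t}\,V(B_{t}(x))\leq2^{2n}\,V(\B)\,|J_{\tau_{x}}(x)|^{-2}.
\]
Now \eqref{eq:vol} follows from \eqref{eq:Kupper}.
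\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
We may assume that $F\neq0$.

\emph{Step 1: reduction to a Stein manifold.} Choose a nonempty affine Zariski open subset $M_{0}$ of $M=\T/\Gamma$ whose canonical bundle is trivial, and let $\T_{0}\subset\T$ be its preimage. A trivialization is a nowhere vanishing holomorphic function $\sigma$ on $\T_{0}$ with $(\sigma\circ\gamma)J_{\gamma}=\sigma$ for all $\gamma\in\Gamma$. Let
\[
Y=(\T_{0}\times\T)/\Gamma,
\]
and let $p:Y\to M_{0}$ be induced by the first projection. This is a holomorphic fiber bundle with fiber $\T$. By a theorem of Siu \cite{Siu76}, a holomorphic fiber bundle over a Stein base is Stein if its fiber is a bounded Stein domain in $\C^{n}$ with zero first Betti number. Hence $Y$ is Stein.

Holomorphic top forms on $Y$ correspond to holomorphic functions $\Psi$ on $\T_{0}\times\T$ such that
\[
\Psi(\gamma x,\gamma y)J_{\gamma}(x)J_{\gamma}(y)=\Psi(x,y).
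\]
The diagonal defines a closed submanifold $Z\subset Y$ of codimension $n$. The function $F\sigma^{2-m}$ has weight $2$, so it is a section of the canonical bundle of $Y$ along $Z$. By Cartan's Theorem B, there is a holomorphic top form $\Psi_{0}$ on $Y$ with
\[
\Psi_{0}(x,x)=F(x)\sigma(x)^{2-m}.
\]
The functions $\ell$ and $\varphi_{0}(x,y)=(m-2)\log\big(K(x)/|\sigma(x)|^{2}\big)$ are invariant. They descend to plurisubharmonic functions on $Y$, and
\begin{equation}\label{eq:diag}
|\Psi_{0}(x,x)|^{2}e^{-\varphi_{0}(x,x)}=|F(x)|^{2}K(x)^{2-m}.
\end{equation}

\emph{Step 2: the mass near the diagonal.} Let $Y'\Subset Y$ be a Stein open set. For $t>0$ put
\[
I_{t}=4e^{t+1}\int_{Y'\cap\{\ell<-t\}}|\Psi_{0}|^{2}e^{-\varphi_{0}}.
\]
Choose a Borel set $\mathcal{E}\Subset\T_{0}$ that is mapped bijectively onto $p(\overline{Y'})$. Then
\[
I_{t}\leq4e\int_{\mathcal{E}}\Big(e^{t}\int_{B_{t}(x)}|\Psi_{0}(x,y)|^{2}e^{-\varphi_{0}}\,dV(y)\Big)\,dV(x).
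\]
By Lemma \ref{lem:rho}, $B_{t}(x)$ lies in the ball of radius $c^{-1}e^{-t/2n}$ about $x$. So the expression in parentheses is bounded, uniformly for $x\in\mathcal{E}$ and large $t$. By \eqref{eq:vol} and \eqref{eq:diag}, its upper limit as $t\to\infty$ is at most $(2/r)^{2n}|F(x)|^{2}K(x)^{1-m}$. The reverse Fatou lemma now allows us to fix $t$ such that
\begin{equation}\label{eq:It}
I_{t}\leq12\,(2/r)^{2n}\|F\|^{2}.
\end{equation}

\emph{Step 3: extension to $Y'$.} Choose a smooth function $\chi$ with $\chi=0$ on $(0,t]$, $\chi=1$ on $[t+1,\infty)$ and $0\leq\chi'\leq2$. Define
\[
\eta(s)=1+\int_{0}^{s}\big(e^{-\xi}+1-\chi(\xi)\big)\,d\xi.
\]
Then $0<\eta'\leq2$ and $-\eta''=e^{-s}+\chi'>0$. It follows that $\chi'^{2}/|\eta''|\leq\chi'\leq2$, and that
\[
W(s)\leq1+2s+8e^{s}\leq10e^{s}\ \text{ for }s>0,\qquad W(s)\leq t+5\ \text{ for }s\geq t+1.
\]
For $j>t+1$ let $\ell_{j}=\max\{\ell,-j\}$, and note that $\chi(-\ell_{j})=\chi(-\ell)$. We apply Lemma \ref{lem:twist} on $Y'$ with $v=\ell_{j}$, $\varphi=\varphi_{0}+\ell_{j}$ and $f=\Psi_{0}$. The right hand side of \eqref{eq:twist} is at most $I_{t}$. We obtain holomorphic top forms $\Psi_{j}$ on $Y'$ such that
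\begin{gather*}
\int_{Y'}|\Psi_{j}-\chi\Psi_{0}|^{2}e^{-\varphi_{0}}\leq10I_{t},\\
\int_{Y'\cap\{\ell<-t-1\}}|\Psi_{j}-\Psi_{0}|^{2}e^{-\varphi_{0}-\ell_{j}}\leq(t+5)I_{t}.
\end{gather*}
A subsequence converges locally uniformly to a holomorphic top form $\Psi'$. By Fatou's lemma, $\Psi'$ satisfies both estimates with $\ell$ in place of $\ell_{j}$.

Near the diagonal, $e^{-\ell}$ is locally bounded below by a positive multiple of $|x-y|^{-2n}$. So the second estimate forces $\Psi'=\Psi_{0}$ at the points of $Z\cap Y'$. Since $\int_{Y'}|\chi\Psi_{0}|^{2}e^{-\varphi_{0}}\leq I_{t}$, the first estimate and \eqref{eq:It} give
\[
\int_{Y'}|\Psi'|^{2}e^{-\varphi_{0}}\leq22I_{t}\leq C_{n}\|F\|^{2}.
\]

\emph{Step 4: conclusion.} The last bound does not depend on $Y'$. Letting $Y'$ exhaust $Y$, we obtain a holomorphic top form $\Psi$ on $Y$ that agrees with $\Psi_{0}$ at the points of $Z$ and satisfies the same bound on $Y$. The function
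\[
\Phi(x,y)=\Psi(x,y)\,\sigma(x)^{m-2}
\]
is holomorphic on $\T_{0}\times\T$. It satisfies \eqref{eq:auto} and \eqref{eq:extnorm}, and $\Phi(x,x)=F(x)$. By \eqref{eq:extnorm}, it is square integrable near every point of $\T\times\T$. Hence it extends holomorphically across the proper analytic subset $(\T\setminus\T_{0})\times\T$, and the identities persist by continuity.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

For $q\in B(G)$, let
\[
w_{q}(z)=z+\sum_{k\geq1}b_{k}z^{-k}\qquad(z\text{ near }\infty)
\]
be the normalized meromorphic function on $\Delta$ whose Schwarzian derivative is $q$. Its Grunsky coefficients $c_{kl}(q)$ are defined by the expansion
\[
\log\frac{w_{q}(z)-w_{q}(\zeta)}{z-\zeta}=-\sum_{k,l\geq1}c_{kl}(q)\,z^{-k}\zeta^{-l}
\]
near $(\infty,\infty)$. Let $u(q)\in[0,+\infty]$ be the norm of the matrix $\big(\sqrt{kl}\,c_{kl}(q)\big)_{k,l\geq1}$, as an operator on square summable sequences. We need two classical results.

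\begin{enumerate}
\item[(a)] (Grunsky, K\"uhnau, Pommerenke; see \cite[Chapter 3 and Section 9.4]{Pom75}.) One has $u(q)<1$ if and only if $w_{q}$ is univalent on $\Delta$ and has a quasiconformal extension to the sphere.
\item[(b)] (Tukia \cite{Tuk85}, Douady--Earle \cite{DoEa86}.) If $q\in B(G)$ and $w_{q}$ has a quasiconformal extension, then it has a $G$-compatible one. In other words, $\T$ is the intersection of $B(G)$ with the universal Teichm\"uller space.
\end{enumerate}
Together they give
\begin{equation}\label{eq:grunsky}
\T=\{q\in B(G):u(q)<1\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
The coefficient of $z^{-k-3}$ in the Schwarzian derivative of $w_{q}$ equals $-k(k+1)(k+2)b_{k}$ plus a polynomial in $b_{1},\ldots,b_{k-1}$. The Laurent coefficients of $q$ are linear functionals on $B(G)$. By induction, each $b_{k}$ is a polynomial on $B(G)$. Each $c_{kl}$ is a polynomial in finitely many $b_{i}$, so it is a polynomial on $B(G)$ as well.

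Let $u_{j}(q)$ be the operator norm of the finite matrix $\big(\sqrt{kl}\,c_{kl}(q)\big)_{k,l\leq j}$. The norm of a matrix of polynomials is continuous and plurisubharmonic on all of $B(G)=\C^{n}$, and $u_{j}$ increases to $u$. Since $\T$ is open, \eqref{eq:grunsky} shows that $u<1$ on $\T$ and $u\geq1$ on $\partial\T$. So \eqref{eq:barrier} holds, and Theorem \ref{thm:crit} with $\varphi_{j}=0$ proves the case $\alpha=0$.

It follows that $A^{2}(\T)$ has an orthonormal basis $P_{1},P_{2},\ldots$ of polynomials, in which $P_{1}$ is a nonzero constant. For $\alpha>0$, the functions
\[
\varphi_{j}=\alpha\log\big(|P_{1}|^{2}+\cdots+|P_{j}|^{2}\big)
\]
are smooth and plurisubharmonic on $\C^{n}$, and on $\T$ they increase to $\alpha\log K$. A second application of Theorem \ref{thm:crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
Fix $w\in\T$. The numbers $K_{D_{j}}(w,w)$ increase with $j$ and are at most $K(w)$. For every nonzero polynomial $P$, the extremal property of the kernel and dominated convergence give
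\[
\lim_{j\to\infty}K_{D_{j}}(w,w)\geq\frac{|P(w)|^{2}}{\int_{\overline{\T}}|P|^{2}\,dV}.
\]
By Theorem \ref{thm:crit}, we can let $P$ tend to $K(\cdot,w)$ in $L^{2}(\T)$ and to $0$ in $L^{2}(\partial\T,dV)$. The right hand side then tends to $K(w)$. Thus $K_{D_{j}}(w,w)\to K(w)$, and the convergence is locally uniform by Dini's theorem. Finally, the reproducing property gives
\[
\int_{\T}|K_{D_{j}}(\cdot,w)-K(\cdot,w)|^{2}\,dV\leq K(w)-K_{D_{j}}(w,w),
\]
and the claim follows from the mean value inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:poincare}}\label{sec:poincare}

The group $\Mod$ has a subgroup of finite index that acts freely on $\T$ with smooth quasi-projective quotient; see \cite{ACG11}. By the Riemann existence theorem, each of its finite index subgroups has the same property. Let $\Gamma_{0}$ be its intersection with $\Gamma$. A square integrable form $F$ for $\Gamma$ is also square integrable for $\Gamma_{0}$. If $F=\Theta_{\Gamma_{0}}P$, then summing over cosets gives $\Theta_{\Gamma}P=[\Gamma:\Gamma_{0}]F$. We may therefore assume that $\Gamma$ acts freely and that $M=\T/\Gamma$ is quasi-projective.

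Let $\F\subset\T$ be a Borel set that meets each orbit exactly once, and put
\[
d\nu=K^{1-m/2}\,dV.
\]
Let $A^{1}_{m}$ be the Banach space of holomorphic functions in $L^{1}(\T,\nu)$. It contains the polynomials, because $K\geq1/V(\T)$ and $m\geq2$. Let $Q^{1}_{m}$ be the space of automorphic forms $F$ of weight $m$ with $\int_{\F}|F|\,d\nu<\infty$, normed by this integral. Since $K=(K\circ\gamma)|J_{\gamma}|^{2}$, we have
\[
\int_{\F}\sum_{\gamma\in\Gamma}|h\circ\gamma|\,|J_{\gamma}|^{m}\,d\nu=\int_{\T}|h|\,d\nu.
\]
So for $h\in A^{1}_{m}$ the series $\Theta_{\Gamma}h$ converges absolutely and locally uniformly, and $\Theta_{\Gamma}:A^{1}_{m}\to Q^{1}_{m}$ is a bounded operator. The next lemma is a standard consequence of the Schwarz lemma; we include its proof.

\begin{lemma}\label{lem:finite}
We have $\int_{\F}K\,dV<\infty$ and $\dim Q^{1}_{m}<\infty$.
\end{lemma}

\begin{proof}
Let $\overline{M}$ be a smooth projective compactification of $M$ whose boundary $H$ is a simple normal crossing divisor. Take coordinates $\zeta$ centered at a point of $H$, in which $M$ becomes $U=(\D\setminus\{0\})^{k}\times\D^{n-k}$. Write the invariant volume form $K\,dV$ as $\kappa(\zeta)\,dV(\zeta)$ on $U$.

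Given $\zeta\in U$, let $\pi:\D^{n}\to U$ be a universal covering with $\pi(0)=\zeta$. Lift it to $\widetilde{\pi}:\D^{n}\to\T$, and put $x=\widetilde{\pi}(0)$. By the Cauchy estimates and Hadamard's inequality, the map $\tau_{x}\circ\widetilde{\pi}:\D^{n}\to\B$ has Jacobian of modulus at most $1$ at the origin. So \eqref{eq:Kupper} gives
\[
\kappa(\zeta)\,|J_{\pi}(0)|^{2}=K(x)\,|J_{\widetilde{\pi}}(0)|^{2}\leq\frac{1}{r^{2n}V(\B)}.
\]
Since $|J_{\pi}(0)|=\prod_{j\leq k}2|\zeta_{j}|\log(1/|\zeta_{j}|)\cdot\prod_{j>k}(1-|\zeta_{j}|^{2})$, we obtain
\[
\kappa(\zeta)\leq C\prod_{j\leq k}|\zeta_{j}|^{-2}\big(\log|\zeta_{j}|\big)^{-2}\qquad\text{for }\max_{j}|\zeta_{j}|<\tfrac12.
\]
The right hand side is integrable and $\overline{M}$ is compact, which proves the first claim.

Now let $F\in Q^{1}_{m}$, and write it on $U$ as $\widehat{F}(\zeta)(d\zeta_{1}\wedge\cdots\wedge d\zeta_{n})^{m}$. Then $|\widehat{F}|\kappa^{1-m/2}$ is integrable. By the bound on $\kappa$, the holomorphic function $(\zeta_{1}\cdots\zeta_{k})^{m-2}\widehat{F}$ is integrable near $0$, so it has at most simple poles along $H$. Thus $F$ defines an $m$-canonical form on $\overline{M}$ with poles of order at most $m-1$ along $H$. Such forms make up a finite dimensional space.
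\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Let $\mathcal{P}$ be the closure of the polynomials in $A^{1}_{m}$. For $f\in A^{2}(\T)$ and $g\in A^{2}(\T,K^{2-m})$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:product}
\int_{\T}|fg|\,d\nu\leq\Big(\int_{\T}|f|^{2}\,dV\Big)^{1/2}\Big(\int_{\T}|g|^{2}K^{2-m}\,dV\Big)^{1/2}.
\end{equation}
By Theorem \ref{thm:dense}, with $\alpha=0$ and $\alpha=m-2$, both factors are limits of polynomials in their respective spaces. Hence
\begin{equation}\label{eq:inP}
fg\in\mathcal{P}.
\end{equation}

Let $F$ be a square integrable automorphic form of weight $m$, and let $\Phi$ be given by Theorem \ref{thm:ext}. Both $\T\times\F$ and $\F\times\T$ are fundamental sets for the diagonal action. So \eqref{eq:auto} and \eqref{eq:extnorm} show that $\Phi(\cdot,y)\in A^{2}(\T,K^{2-m})$ for almost every $y$, and that $\Phi(z,\cdot)\in A^{2}(\T)$ for almost every $z$. Define
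\[
h(z)=\int_{\F}K(z,y)\,\Phi(z,y)\,dV(y).
\]
We have $\int_{\T}|K(z,y)|^{2}\,dV(z)=K(y)$. Applying \eqref{eq:product} in $z$, and then the Cauchy--Schwarz inequality in $y$, we find
\[
\int_{\F}\int_{\T}|K(z,y)\,\Phi(z,y)|\,d\nu(z)\,dV(y)\leq\Big(\int_{\F}K\,dV\Big)^{1/2}C_{n}^{1/2}\|F\|.
\]
This is finite by Lemma \ref{lem:finite}, so $h$ is a well defined element of $L^{1}(\T,\nu)$. By \eqref{eq:inP}, $K(\cdot,y)\Phi(\cdot,y)\in\mathcal{P}$ for almost every $y$. By Fubini's theorem, every bounded linear functional on $L^{1}(\T,\nu)$ that vanishes on $\mathcal{P}$ also vanishes at $h$. The Hahn--Banach theorem gives $h\in\mathcal{P}$.

We now compute $\Theta_{\Gamma}h$. For $\gamma\in\Gamma$ we have
\[
K(\gamma z,\gamma y)\,J_{\gamma}(z)\,\overline{J_{\gamma}(y)}=K(z,y).
\]
Together with \eqref{eq:auto} and a change of variables, this gives, for almost every $z$,
\[
h(\gamma z)\,J_{\gamma}(z)^{m}=\int_{\gamma^{-1}\F}K(z,y)\,\Phi(z,y)\,dV(y).
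\]
The sets $\gamma^{-1}\F$ partition $\T$. Summing over $\gamma$ and using the reproducing property for $\Phi(z,\cdot)\in A^{2}(\T)$, we get
\[
\Theta_{\Gamma}h(z)=\int_{\T}K(z,y)\,\Phi(z,y)\,dV(y)=\Phi(z,z)=F(z)
\]
for almost every $z$, and hence for every $z$.

Since $h\in\mathcal{P}$ and $\Theta_{\Gamma}$ is bounded, $F$ is a limit in $Q^{1}_{m}$ of Poincar\'e series of polynomials. These series form a linear subspace of $Q^{1}_{m}$, which is closed by Lemma \ref{lem:finite}. Therefore $F=\Theta_{\Gamma}P$ for some polynomial $P$.
\end{proof}

\end{document}
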